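\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\height}{height}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tH}{\widetilde{H}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}

\begin{document}
\title[Stability for the regularity of binomial edge ideals]{A sharp stability theorem for the regularity of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph with $n$ vertices, and let $\ell\geq 1$ be the largest number of edges in an induced linear forest of $G$. We show that $\reg(J_G)\leq (2n+\ell+1)/3$, and that this bound is best possible for all $n>\ell\geq 6$. For every $k$, we also describe the graphs with $\reg(J_G)>n-k$ in terms of finitely many graphs with $O(k^2)$ vertices, and we show that the order $k^2$ cannot be lowered.
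\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

\noindent Fix a field $K$. To a finite simple graph $G$ on $[n]$, Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and Ohtani \cite{O} attached the \textbf{binomial edge ideal}
\[
J_G=(x_iy_j-x_jy_i~:~\{i,j\}\in E(G))\subseteq S=K[x_1,\ldots,x_n,y_1,\ldots,y_n].
\]
We are concerned with its Castelnuovo-Mumford regularity $\reg(J_G)$, the largest value of $j-i$ for which the Betti number $\beta_{i,j}(J_G)$ is nonzero. See \cite{JK} for a survey.

A \textbf{linear forest} is a disjoint union of paths. Let $\ell(G)$ be the largest number of edges in an induced linear forest of $G$. Matsuda and Murai \cite{MM} showed that $\reg(J_G)\leq n$ and that the regularity does not increase on passing to an induced subgraph. Hence
\begin{equation}\label{MMbounds}
\ell(G)+1\leq \reg(J_G)\leq n.
\end{equation}
They conjectured that only paths attain the upper bound, and Kiani and Saeedi Madani confirmed this.

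\begin{Theorem}\label{KSM}
\cite{KS} If a graph $G$ on $n$ vertices satisfies $\reg(J_G)=n$, then $G$ is a path.
\end{Theorem}

Further general bounds have been found since. Ene, Rinaldo and Terai \cite{ERT} proved $\reg(J_G)\leq n-\omega(G)+2$, where $\omega(G)$ is the clique number. Rouzbahani Malayeri, Saeedi Madani and Kiani \cite{RSK} proved $\reg(J_G)\leq \eta(G)+1$, where $\eta(G)$ is the largest number of edges no two of which lie in a common clique. LaClair \cite{L2} proved $\reg(J_G)\leq \height(J_G)+1$. Erey, Ergen and Hibi \cite{EEH} studied which values occur below bounds given by cliques, and Ficarra and Sgroi \cite{FS} asked which graphs have almost maximal regularity.

For a triangle-free graph with a Hamiltonian path, none of these three bounds is smaller than $n$. Our main result says that the regularity is close to $n$ exactly when $G$ has an induced linear forest with almost $n$ edges, and it gives the optimal form of this statement.

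\begin{TheoremA}
Let $G$ be a graph on $n$ vertices. Then
\[
\ell(G)+1\leq \reg(J_G)\leq \frac{2n+\ell(G)+1}{3}.
\]
Conversely, if $n>\ell\geq 6$, then every integer between $\ell+1$ and $(2n+\ell+1)/3$ equals $\reg(J_G)$ for some connected graph $G$ on $n$ vertices with $\ell(G)=\ell$.
\end{TheoremA}

Thus the regularity never enters the top third of the interval (\ref{MMbounds}), and $\ell(G)$ determines $n-\reg(J_G)$ up to a factor of $3$. Since $\ell(G)=n-1$ only for the path, Theorem~\ref{KSM} is a special case. For $\ell\leq 5$ we do not determine the exact range of the regularity.

Our second result extends Theorem~\ref{KSM} to a characterization at every distance from $n$. To \textbf{stretch} a graph is to subdivide an edge at a vertex which has degree $2$ and whose two neighbors have degree $2$.

\begin{TheoremB}
Let $k\geq 1$. A graph $G$ on $n$ vertices satisfies $\reg(J_G)>n-k$ if and only if, for some $j\geq 0$, it can be obtained as follows. Take a graph $F$ with at most $8k(k+1)$ vertices and $\reg(J_F)>|V(F)|-k+j$, stretch it any number of times, and then add $j$ new vertices with arbitrary neighbors. The number $8k(k+1)$ cannot be replaced by a function in $o(k^2)$.
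\end{TheoremB}

In Section~\ref{Preliminaries}, we fix notation and translate the regularity of the initial ideal of $J_G$ into the homology of certain simplicial complexes on the vertex set of $G$.

In Section~\ref{Bound}, we partition $G$ into induced paths which interact only at their ends, and deduce Theorem~A. The same partition gives the three bounds quoted above, as well as an asymptotically sharp bound for cubic graphs.

In Section~\ref{Classification}, we prove Theorem~B. It follows that for fixed $k$ the inequality $\reg(J_G)>n-k$ can be tested in polynomial time, with an exponent independent of $k$.

All graphs are finite and simple. Whenever we write $\reg(J_G)$, we assume that $G$ has an edge.

\section{Preliminaries}\label{Preliminaries}

\noindent This section contains the facts on graphs and simplicial complexes that the proofs require.

Let $G$ be a graph with vertex set $V$. We write $G_W$ for the subgraph induced on $W\subseteq V$, $G\setminus W$ for $G_{V\setminus W}$, and $N(v)$ for the set of neighbors of $v$. To \textbf{eliminate} $v$ is to make $N(v)$ a clique and then delete $v$. The resulting graph is denoted by $G/v$. We put
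\[
r(G)=\reg(S/J_G)\qquad\text{and}\qquad d(G)=|V|-r(G).
\]
So $r(G)=\reg(J_G)-1$ if $G$ has an edge, and $r(G)=0$ otherwise.

The three parts of the next lemma are special cases of \cite[Corollary~2.2]{MM}, \cite[Theorem~3.1]{JNR} and \cite[Theorem~2.1]{SK}, respectively. The first two give $\ell(G)\leq r(G)$.

\begin{Lemma}\label{known}
Let $G$ be a graph.
\begin{itemize}
\item[\em (a)] $r(G_W)\leq r(G)$ for every $W\subseteq V$.
\item[\em (b)] Attaching a new leaf to a vertex of degree at most $1$ increases $r(G)$ by $1$.
\item[\em (c)] If $r(G)\geq 2$, then adding a vertex adjacent to all of $V$ does not change $r(G)$.
\end{itemize}
\end{Lemma}

Homology is taken with coefficients in $K$. For a simplicial complex $\Delta$ on $V$, let
\[
h(\Delta)=\max\{i+1~:~\tH_i(\Delta)\neq 0\}.
\]
Thus $h(\{\emptyset\})=0$, and we put $h(\Delta)=-\infty$ if $\Delta$ is acyclic or has no faces. We do not require the elements of $V$ to be faces. The deletion $\Delta\setminus v$ and the link $\lk_\Delta v$ fit into the exact sequence
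\begin{equation}\label{les}
\cdots\rightarrow \tH_i(\Delta\setminus v)\rightarrow \tH_i(\Delta)\rightarrow \tH_{i-1}(\lk_\Delta v)\rightarrow \tH_{i-1}(\Delta\setminus v)\rightarrow\cdots,
\end{equation}
which gives the familiar inequality
\begin{equation}\label{linkdel}
h(\Delta)\leq \max\{h(\Delta\setminus v),\ h(\lk_\Delta v)+1\}.
\end{equation}

By Hochster's formula \cite[Theorem~8.1.1]{HH}, the regularity of the Stanley-Reisner ring $K[\Delta]$ is the maximum of $h$ over the induced subcomplexes of $\Delta$, and $\beta_{i,|V|}(K[\Delta])=\dim\tH_{|V|-i-1}(\Delta)$.

\begin{Lemma}\label{koszul}
Let $V$ be the disjoint union of $T,V_1,\ldots,V_k$, where $k\geq 1$ and the $V_i$ are nonempty. If the minimal nonfaces of $\Delta$ are the sets $T\cup V_i$, then the total reduced homology of $\Delta$ is one-dimensional and $h(\Delta)=|V|-k$.
\end{Lemma}

\begin{proof}
The Stanley-Reisner ideal is a monomial times a complete intersection with $k$ generators. It is resolved by a shifted Koszul complex, in which only the last generator has degree $|V|$. Now apply Hochster's formula.
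\end{proof}

A \textbf{labeling} $C$ of $G$ assigns to every vertex $v$ a closed interval $C_v\subseteq\RR$, which may be empty or unbounded. We define
\[
\Delta(G,C)=\Big\{\sigma\subseteq V~:~\bigcap_{v\in V(H)}C_v\neq\emptyset\ \text{ for every connected component $H$ of $G_\sigma$}\Big\}.
\]
A path from $u$ to $w$ is \textbf{bad} if $C_u\cap C_w=\emptyset$; we allow $u=w$. Finitely many pairwise intersecting intervals have a common point. Hence $\sigma$ is a nonface if and only if $G_\sigma$ contains a bad path, which may be chosen induced.

For $\Delta=\Delta(G,C)$ we have $\Delta\setminus v=\Delta(G\setminus v,C)$. If $C_v\neq\emptyset$, then the definition also gives
\begin{equation}\label{link}
\lk_\Delta v=\Delta(G/v,C'),\quad\text{where $C'_u=C_u\cap C_v$ for $u\in N(v)$, and $C'_u=C_u$ otherwise.}
\end{equation}

Like the proof of the upper bound in \cite{MM}, the next proposition starts from the lexicographic initial ideal of $J_G$.

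\begin{Proposition}\label{labelings}
The maximum of $h(\Delta(G,C))$ over all labelings $C$ equals $r(G)$. It is attained by a labeling whose nonempty intervals are unbounded.
\end{Proposition}

\begin{proof}
Let $V=[n]$, and use the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$. By \cite[Theorem~2.1]{HHHKR}, the initial ideal of $J_G$ is generated by the monomials
\[
x_iy_j\prod_{u>j}x_u\prod_{u<i}y_u.
\]
There is one for each induced path with ends $i<j$ whose inner vertices lie outside $[i,j]$, and the products run over these inner vertices. This ideal is squarefree, so it has the same regularity as $J_G$ by the theorem of Conca and Varbaro \cite[Corollary~2.7]{CV}.

Let $Z$ be a finite set, each element of which is placed at a vertex of $G$ and carries a closed interval. A subset $\sigma\subseteq Z$ occupies an induced subgraph of $G$. Let $\Sigma(Z)$ be the complex of those $\sigma$ whose intervals have a common point on each component of that subgraph. Place $x_v$ and $y_v$ at $v$, with the intervals $(-\infty,v]$ and $[v,\infty)$, respectively.

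We claim that $\Sigma(\{x_1,\ldots,y_n\})$ is the Stanley-Reisner complex of the initial ideal. A set $\sigma$ is a nonface exactly when it contains some $x_i$ and $y_j$ with $i<j$ in the same component. So the generators above are nonfaces. Conversely, in a nonface $\sigma$ choose such a pair at minimum distance in the occupied subgraph, together with a shortest path joining it there. For an inner vertex $u$ of this path, minimality shows that $x_u\in\sigma$ forces $u>j$, and that $y_u\in\sigma$ forces $u<i$. Thus $\sigma$ contains the support of a generator, and the claim follows.

By Hochster's formula, $r(G)$ is now the maximum of $h(\Sigma(Z))$ over all sets $Z$ of variables. We next show that if the elements placed at $v$ are $x_v$ and $y_v$, then replacing them by a single element $z$ with interval $\RR$ does not change the homology. Let $\Sigma$ and $\Sigma'$ be the old and new complexes, and let $\Sigma_0$ consist of their faces with no element at $v$. For $\sigma\in\Sigma_0$, let $I_\sigma$ be the intersection of the intervals of $\sigma$ on the components adjacent to $v$, with $I_\sigma=\RR$ if there are none. If $I_\sigma$ meets both $(-\infty,v]$ and $[v,\infty)$, then it contains $v$. Hence the stars of $x_v$ and $y_v$ intersect in the star of $\{x_v,y_v\}$, and so their union $U$ is acyclic. Moreover, $\Sigma_0\cap U=\{\sigma\in\Sigma_0:I_\sigma\neq\emptyset\}=\lk_{\Sigma'}z$. Therefore
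\[
\tH_i(\Sigma)\cong H_i(\Sigma,U)\cong H_i(\Sigma_0,\lk_{\Sigma'}z)\cong\tH_i(\Sigma').
\]
Doing this at one vertex after another, we find that $r(G)$ is the maximum of $h(\Delta(G,C))$ over the labelings with $C_v\in\{\emptyset,(-\infty,v],[v,\infty),\RR\}$ for all $v$. This holds for every numbering of the vertices.

It remains to prove $h(\Delta(G,C))\leq r(G)$ for an arbitrary $C$. We use induction on the number of nonempty bounded intervals. If there is none, number the vertices so that the endpoints of the half-lines are weakly increasing, with $[t,\infty)$ coming before $(-\infty,t]$. Replacing the endpoint of each half-line $C_v$ by $v$ does not change which pairs of intervals are disjoint, so the previous paragraph applies. If $C_v=[s,t]$ is nonempty and bounded, let $\Delta_1,\Delta_2,\Delta_3$ be the complexes obtained by changing $C_v$ to $(-\infty,t]$, $[s,\infty)$, $\RR$, respectively. Then $\Delta_1\cap\Delta_2=\Delta(G,C)$ and $\Delta_1\cup\Delta_2=\Delta_3$. The Mayer-Vietoris sequence
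\[
\tH_{i+1}(\Delta_3)\rightarrow\tH_i(\Delta(G,C))\rightarrow\tH_i(\Delta_1)\oplus\tH_i(\Delta_2)
\]
and the induction hypothesis give $\tH_i(\Delta(G,C))=0$ for $i\geq r(G)$.
\end{proof}

Our examples all use one kind of labeling. For distinct vertices $a$ and $b$, let $\Delta_{a,b}(G)$ be the complex given by $C_a=(-\infty,0]$, $C_b=[1,\infty)$ and $C_v=\RR$ for all other $v$. Its minimal nonfaces are the vertex sets of the induced paths from $a$ to $b$.

\section{The sharp upper bound}\label{Bound}

\noindent In this section, we establish Theorem~A. It rests on the following notion.

An \textbf{ordered path partition} of $G$ is a sequence $P_1,\ldots,P_k$ of oriented induced paths, whose vertex sets partition $V$, with this property:
\begin{center}
for $i<j$, every edge between $P_i$ and $P_j$ contains\\ the last vertex of $P_i$ or the first vertex of $P_j$.
\end{center}
A path may consist of one vertex, which is then both first and last.

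When every path is an edge, this is the ordering condition in the ordered matchings of Constantinescu and Varbaro \cite{CoV}. LaClair \cite{L1} used systems of oriented induced paths, under a different condition, to bound the regularity from below. The next proof is a depth-first search guided by (\ref{linkdel}), in which the paths grow much like the forcing chains of \cite{AIM}.

\begin{Theorem}\label{partition}
Every graph $G$ has an ordered path partition with at most $d(G)$ paths.
\end{Theorem}

\begin{proof}
Given a labeling $C$, call a set $A\subseteq V$ \textbf{low} if there is $t\in\RR$ such that $C_a\subseteq(-\infty,t]$ for all $a\in A$, and every nonempty $C_v$ with $v\in V$ meets $[t,\infty)$. In this situation,
\begin{equation}\label{low}
\text{if $W\cap A\neq\emptyset$ and $\bigcap_{v\in W}C_v\neq\emptyset$, then $t\in C_v$ for all $v\in W$.}
\end{equation}
Indeed, each of these $C_v$ meets both $(-\infty,t]$ and $[t,\infty)$. The empty set is always low. So by Proposition~\ref{labelings} it suffices to prove the following claim.

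\medskip
\noindent\emph{Claim.} Let $G$ have $n$ vertices, let $\Delta=\Delta(G,C)$ satisfy $h:=h(\Delta)\neq-\infty$, and let $A$ be low. Then $G$ has an ordered path partition with at most $n-h$ paths in which every vertex of $A$ is the first vertex of a path. If $A\neq\emptyset$, then any prescribed $a\in A$ can be made the first vertex of $P_1$.

\medskip
We use induction on $n$. If $n=0$, then $h=0$ and we take the empty sequence. Let $n\geq 1$. We may assume that $A\neq\emptyset$, because a nonempty low set exists. To see this, suppose first that some nonempty interval is bounded above. Then a vertex whose interval has the smallest right endpoint forms a low set. If no nonempty interval is bounded above, then some $C_v$ is empty, since $\Delta$ is not the full simplex, and $\{v\}$ is low.

Fix $a\in A$, and let $t$ be as in the definition of a low set. There are two cases.

Case (i). Suppose that $h(\Delta\setminus a)\geq h$. Apply the induction hypothesis to $G\setminus a$ and $A\setminus\{a\}$. This gives at most $n-1-h$ paths, and we put the one-vertex path $a$ in front of them. Every new edge contains the last vertex of the new first path, so the claim holds.

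Case (ii). Suppose that $h(\Delta\setminus a)<h$. Then $h(\lk_\Delta a)\geq h-1$ by (\ref{linkdel}). In particular $C_a\neq\emptyset$, so $t\in C_a$. By (\ref{low}), a set $\sigma\subseteq V\setminus\{a\}$ lies in $\lk_\Delta a$ if and only if
\begin{itemize}
\item[$(*)$] on each component of $G_\sigma$ that meets $N(a)$ all the intervals contain $t$, and on each other component the intervals have a common point.
\end{itemize}
If $N(a)\subseteq A$, then $(*)$ is equivalent to $\sigma\in\Delta$, again by (\ref{low}). Then $\Delta$ is a cone with apex $a$, contrary to $h\neq-\infty$. So there is a vertex $b\in N(a)\setminus A$.

Define a labeling of $G\setminus a$ by $C'_u=C_u\cap C_a$ for $u\in N(a)$ and $C'_u=C_u$ otherwise. Put $A'=(A\setminus\{a\})\cup N(a)$. By (\ref{low}), every nonempty $C'_u$ with $u\in N(a)$ contains $t$. Hence $A'$ is low for $C'$, with the same $t$. Applying (\ref{low}) to $C'$ and $A'$, we see that $(*)$ also describes the faces of $\Delta(G\setminus a,C')$. Thus $\lk_\Delta a=\Delta(G\setminus a,C')$.

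By induction, $G\setminus a$ has an ordered path partition $P_1,\ldots,P_k$ with $k\leq(n-1)-(h-1)=n-h$, in which $P_1$ starts at $b$ and every vertex of $A'$ is a first vertex. Put $a$ in front of $b$ on $P_1$. Every neighbor of $a$ other than $b$ is the first vertex of one of $P_2,\ldots,P_k$. So the extended path is induced, and the edges at $a$ satisfy the required condition. The other edges still satisfy it, since the last vertex of $P_1$ is unchanged. Finally, as $b\notin A$, all vertices of $A$ are first vertices.
\end{proof}

We can now prove the main inequality, which is the upper bound in Theorem~A.

\begin{Theorem}\label{main}
Let $G$ be a graph on $n\geq 1$ vertices. One can delete at most $2d(G)-2$ vertices of $G$ so as to leave a disjoint union of at most $d(G)$ paths. Moreover,
\[
r(G)\leq\frac{2n+\ell(G)-2}{3}.
\]
\end{Theorem}

\begin{proof}
Take an ordered path partition $P_1,\ldots,P_k$ with $k\leq d(G)$. Delete the last vertices of $P_1,\ldots,P_{k-1}$ and the first vertices of $P_2,\ldots,P_k$. No edge between two different paths survives. What remains is an induced linear forest with at least $n-2k+2$ vertices and at most $k$ components. Hence $\ell(G)\geq n-3k+2\geq 3r(G)-2n+2$.
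\end{proof}

The next theorem is the converse part of Theorem~A.

\begin{Theorem}\label{sharp}
Let $n,\ell,r$ be integers with $6\leq\ell\leq r\leq(2n+\ell-2)/3$. Then there is a connected graph $G$ on $n$ vertices with $\ell(G)=\ell$ and $r(G)=r$.
\end{Theorem}

\begin{proof}
Write $r-\ell=2k-2-\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $k\geq 1+\varepsilon$. Take disjoint paths $Q_1,\ldots,Q_k$, each with at least three vertices, such that $\sum_i(|V(Q_i)|-3)=\ell-6$. Make their first vertices, together with a new vertex $a'$, into a clique. Do the same with their last vertices and a new vertex $b'$. Attach a leaf $a$ to $a'$. If $\varepsilon=0$, attach a leaf $b$ to $b'$; if $\varepsilon=1$, put $b=b'$. The resulting graph $H$ has $n_0=\ell+3k-2-\varepsilon$ vertices.

An induced linear forest of $H$ contains at most two vertices of each of the two cliques, and each of these vertices has at most one neighbor outside its clique. So at most three edges of the forest meet each clique. Exactly $\ell-6$ edges of $H$ meet neither clique, and hence $\ell(H)\leq\ell$. If $\varepsilon=0$, the path $a,a',Q_1,b',b$ and the inner vertices of $Q_2,\ldots,Q_k$ induce a linear forest with $\ell$ edges. If $\varepsilon=1$, we get one by following $a,a',Q_1$, returning along $Q_2$ as far as its second vertex, and adding the inner vertices of $Q_3,\ldots,Q_k$. Thus $\ell(H)=\ell$.

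The induced paths from $a$ to $b$ have the vertex sets $\{a,a',b',b\}\cup V(Q_i)$. Lemma~\ref{koszul} and Proposition~\ref{labelings} therefore give $r(H)\geq h(\Delta_{a,b}(H))=n_0-k=r$. Theorem~\ref{main} gives $r(H)\leq r+\varepsilon/3$, so $r(H)=r$.

By hypothesis $2n\geq 3r-\ell+2=2n_0-\varepsilon$, so $n\geq n_0$. Add $n-n_0$ vertices to $H$, each adjacent to all other vertices. The regularity does not change, by Lemma~\ref{known}(c). Neither does $\ell$, because an induced linear forest containing a new vertex has at most three vertices.
\end{proof}

Theorem~\ref{partition} also contains the bounds of \cite{RSK}, \cite{ERT} and \cite{L2}, which form part (a) below.

\begin{Corollary}\label{bounds}
Let $G$ be a graph with $n$ vertices and $m$ edges.
\begin{itemize}
\item[\em (a)] $r(G)\leq\min\{\eta(G),\ n-\omega(G)+1,\ \height(J_G)\}$.
\item[\em (b)] If all degrees are at most $\delta$, where $\delta\geq 2$, then $r(G)\leq n-(m-n)/(2\delta-3)$.
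\item[\em (c)] If $G$ is cubic, then $r(G)\leq 5n/6$, and the constant $5/6$ is best possible.
\end{itemize}
\end{Corollary}

\begin{proof}
Take an ordered path partition $P_1,\ldots,P_k$ with $r(G)\leq n-k$. Its paths have $n-k$ edges in all.

(a) If $i<j$, then the tail of an edge of $P_i$ is not adjacent to the head of an edge of $P_j$. As the paths are induced, it follows that no two of their edges lie in a common clique. So $n-k\leq\eta(G)$. It also follows that a clique meets at most one path in two vertices, and none in more, so $\omega(G)\leq k+1$. Finally, the binomials of a linear forest form a regular sequence, so $n-k\leq\height(J_G)$.

(b) The ends of each path lie on at most $2\delta-2$ edges leaving that path. Hence $m\leq n-k+k(2\delta-2)$.

(c) The bound follows from (b). For sharpness, take the graph consisting of two disjoint triangles $a u_1u_2$ and $b w_1w_2$ and the edges $u_1w_1$, $u_2w_2$. Arrange $t+1$ copies of it in a ring, joining the vertex $b$ of each copy to the vertex $a$ of the next. This gives a cubic graph $G$ with $n=6(t+1)$. Let $H$ be the chain left by deleting one copy, and let $a,b$ now be its two vertices of degree $2$. The Stanley-Reisner ideal of $\Delta_{a,b}(H)$ is a product of $t$ ideals of the form $z_1z_2(z_3z_4,z_5z_6)$ in disjoint sets of variables, so it has regularity $5t$. Every induced subcomplex of $\Delta_{a,b}(H)$ comes from a labeling of $G$, by making intervals empty. Hochster's formula and Proposition~\ref{labelings} give $r(G)\geq 5t-1=5n/6-6$.
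\end{proof}

For example, the ladder on $n\geq 4$ vertices is covered by two induced paths, and all three numbers in (a) are at least $n-1$. Part (b) gives $r(G)\leq(5n+4)/6$.

\section{Regularity close to the number of vertices}\label{Classification}

\noindent In this section, we prove Theorem~B, using two reductions. The first removes vertices of large degree. Its inequality is the one usually derived from Ohtani's decomposition \cite[Lemma~4.8]{O}, with one of the three terms omitted.

\begin{Lemma}\label{degree}
For every vertex $v$ of a graph $G$,
\[
r(G)\leq\max\{r(G\setminus v),\ r(G/v)+1\}.
\]
If $\deg(v)\geq d(G)+2$, then $r(G\setminus v)=r(G)$.
\end{Lemma}

\begin{proof}
The inequality follows from Proposition~\ref{labelings}, (\ref{linkdel}) and (\ref{link}). The set $N(v)$ is a clique of $G/v$, so Corollary~\ref{bounds}(a) gives $r(G/v)+1\leq|V|-\deg(v)+1$. If $\deg(v)\geq d(G)+2$, this is less than $r(G)$. Then $r(G)\leq r(G\setminus v)$, and equality holds by Lemma~\ref{known}(a).
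\end{proof}

The second reduction shortens long chains of vertices of degree $2$.

\begin{Lemma}\label{stretch}
If $G'$ is obtained by stretching $G$, then $d(G')=d(G)$.
\end{Lemma}

\begin{proof}
Let $p,q,s$ be vertices of degree $2$ with $N(q)=\{p,s\}$, and let $G'$ be obtained by subdividing $pq$. Subdividing any edge that contains $p$, $q$ or $s$ gives a graph isomorphic to $G'$. We always call the new vertex $v$. We must show that $r(G')=r(G)+1$.

If $pq$ is subdivided, then $G'/v=G$, and $G'\setminus v$ arises from $G\setminus q$ by attaching a leaf to $s$. So Lemmas~\ref{known} and \ref{degree} give $r(G')\leq r(G)+1$.

For the opposite inequality, suppose first that $r(G\setminus u)=r(G)$ for some $u\in\{p,q,s\}$. Subdivide an edge $uu'$ with $u'\in\{p,q,s\}$. Then $G'\setminus u$ arises from $G\setminus u$ by attaching a leaf to $u'$, and Lemma~\ref{known} gives $r(G')\geq r(G)+1$.

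So assume that $r(G\setminus u)<r(G)$ for all $u\in\{p,q,s\}$. Choose $\Delta=\Delta(G,C)$ with $h(\Delta)=r(G)$ such that all nonempty intervals are unbounded. By (\ref{linkdel}), the intervals $C_p,C_q,C_s$ are nonempty and $h(\lk_\Delta q)\geq r(G)-1$. If $C_q$ were disjoint from both $C_p$ and $C_s$, then $\lk_\Delta q=\Delta(G\setminus\{p,q,s\},C)$, and Lemma~\ref{known} would give
\[
r(G)\leq r(G\setminus\{p,q,s\})+1\leq r(G\setminus\{q,s\})+1=r(G\setminus s),
\]
contrary to our assumption. Hence $C_q$ meets $C_p$ or $C_s$.

We claim that there are adjacent $u,u'\in\{p,q,s\}$ such that every bad path beginning with $u,u'$ has a bad subpath avoiding $u$. This is clear if $C_{u'}\subseteq C_u$ for some adjacent pair. Otherwise the three intervals are half-lines, and $C_p$ and $C_s$ both point in the direction opposite to $C_q$. By symmetry, assume that $C_p\subseteq C_s$. Then $C_q$ meets $C_s$. So a bad path beginning with $s,q$ continues to $p$, and its part from $p$ onwards is bad. The claim holds with $u=s$ and $u'=q$.

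Now subdivide the edge at $u$ other than $uu'$, put $C_v=\RR$, and let $\Delta'=\Delta(G',C)$. By (\ref{link}), $\lk_{\Delta'}v=\Delta$. In $G'\setminus v$ the only neighbor of $u$ is $u'$, so the claim shows that $\Delta'\setminus v$ is a cone with apex $u$. By (\ref{les}), $h(\Delta')=h(\Delta)+1$. Thus $r(G')\geq r(G)+1$.
\end{proof}

A graph with small $d(G)$ to which neither reduction applies has few vertices.

\begin{Lemma}\label{small}
Let $F$ be a graph with $d(F)\leq k$ and all degrees at most $k+1$. If $F$ is not obtained by stretching another graph, then $|V(F)|\leq 8k(k+1)$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{partition}, $F$ has an ordered path partition with at most $k$ paths. Mark the ends of each path and their neighbors on the other paths. Each path causes at most $2k+2$ marks, so at most $2k(k+1)$ vertices are marked. Both vertices of an edge between two different paths are marked, so every unmarked vertex has degree $2$. If $u_1,u_2,u_3,u_4$ were consecutive unmarked vertices of a path, then $F$ would be obtained by stretching $F/u_2$. So each marked vertex is followed on its path by at most three consecutive unmarked ones, and the bound follows.
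\end{proof}

The following theorem is the first assertion of Theorem~B, with $j=n-|V(H)|$.

\begin{Theorem}\label{finite}
Let $G$ be a graph on $n$ vertices, and let $k\geq 1$. Then $r(G)\geq n-k$ if and only if there are a graph $F$ with at most $8k(k+1)$ vertices and an induced subgraph $H$ of $G$, obtained from $F$ by stretching zero or more times, such that
\[
d(F)+n-|V(H)|\leq k.
\]
\end{Theorem}

\begin{proof}
Given such $F$ and $H$, Lemmas~\ref{known} and \ref{stretch} give $r(G)\geq r(H)=|V(H)|-d(F)\geq n-k$.

Conversely, suppose that $d(G)\leq k$, and let $H$ be a minimal induced subgraph with $r(H)=r(G)$. Then $d(H)+n-|V(H)|=d(G)\leq k$. By Lemma~\ref{degree} and minimality, all degrees in $H$ are at most $d(H)+1\leq k+1$. Undo stretchings as long as possible, and call the result $F$. This does not raise the maximum degree, and $d(F)=d(H)$ by Lemma~\ref{stretch}. Now Lemma~\ref{small} applies.
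\end{proof}

The two reductions also give an algorithm, on the pattern of Buss's reduction for vertex covers \cite{BG}.

\begin{Corollary}\label{algorithm}
There is a polynomial time algorithm which, given $G$ and $k\geq 1$, either decides whether $d(G)\leq k$, or produces an integer $k'\leq k$ and a graph $F$ with at most $8k(k+1)$ vertices such that $d(G)\leq k$ if and only if $d(F)\leq k'$.
\end{Corollary}

\begin{proof}
If $\deg(v)\geq k+2$, then $d(G)\leq k$ if and only if $d(G\setminus v)\leq k-1$, by Lemmas~\ref{known} and \ref{degree}. In that case replace $(G,k)$ by $(G\setminus v,k-1)$. If $G$ is obtained by stretching another graph, replace it by that graph. Each step removes a vertex. Let $(F,k')$ be the pair reached when neither step applies or the parameter becomes negative. If $k'<0$, or if $F$ has more than $8k'(k'+1)$ vertices, the answer is negative by Lemma~\ref{small}. Otherwise return $(F,k')$.
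\end{proof}

We close by showing that the quadratic order in Theorem~\ref{finite} is necessary. This completes the proof of Theorem~B.

\begin{Proposition}\label{quadratic}
Let $m\geq 3$ and $k=5m-1$. There is a graph $G$ with $d(G)\leq k$ for which every graph $F$ as in Theorem~\ref{finite} has at least $2m^2-15m$ vertices.
\end{Proposition}

\begin{proof}
Take $2m$ disjoint paths $Q_j:s_{j,0},s_{j,1},\ldots,s_{j,m+1}$ and further vertices $a,b,w,c_1,\ldots,c_m$. Make each of the sets
\[
\{a,c_1,\ldots,c_m\}\qquad\text{and}\qquad B=\{b,w\}\cup\{s_{j,0},s_{j,m+1}~:~1\leq j\leq 2m\}
\]
into a clique. Join $c_i$ to $s_{j,i}$ for all $i$ and $j$, and join $w$ to $c_2,\ldots,c_{m-1}$. The resulting graph $G$ has $n=2m^2+5m+3$ vertices. We show that
\begin{equation}\label{critical}
r(G)\geq n-k\qquad\text{and}\qquad r(G\setminus c_i)<n-k\ \text{ for all $i$.}
\end{equation}

Let $\Delta=\Delta_{a,b}(G)$. An induced path from $a$ to $b$ either is $a,c_i,w,b$ with $1<i<m$, or starts with $a,c_i,s_{j,i}$, follows $Q_j$ to one of its ends, and then goes to $b$. Let $X=\{a,b,c_1,\ldots,c_m\}$. For $\sigma\subseteq X$, put $\Gamma_\sigma=\{\tau\subseteq V\setminus X:\sigma\cup\tau\in\Delta\}$. Filter the augmented chain complex of $\Delta$ by the number of vertices in $X$. The first page of the resulting spectral sequence is the direct sum of the reduced homologies of the $\Gamma_\sigma$, each shifted by $|\sigma|$.

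The complex $\Gamma_\sigma$ is a cone with apex $w$ unless $\sigma$ contains $a$, $b$ and some $c_i$ with $1<i<m$. Suppose that it does, and let $\alpha$ and $\beta$ be the least and greatest indices $i$ with $c_i\in\sigma$. Then $\Gamma_\sigma$ is the join of $2m$ complexes, one on each $V(Q_j)$, with minimal nonfaces $\{s_{j,0},\ldots,s_{j,\alpha}\}$ and $\{s_{j,\beta},\ldots,s_{j,m+1}\}$. If $\beta>\alpha+1$, these complexes are cones. Otherwise each has one-dimensional homology and $h=m$, by Lemma~\ref{koszul}. There are $m-2$ such sets $\sigma$ with $\beta=\alpha$, and $m-1$ with $\beta=\alpha+1$. So the first page has dimension $m-2$ in total degree $2m^2+2$, has dimension $m-1$ in total degree $2m^2+3$, and vanishes in all other degrees. Hence $\tH_{2m^2+3}(\Delta)\neq 0$, and $r(G)\geq 2m^2+4=n-k$.

For the second part of (\ref{critical}), start from $G\setminus c_i$. To \emph{process} a vertex is to delete it or to eliminate it, whichever attains the maximum in Lemma~\ref{degree}. At any stage, let $L$ be the current graph and let $e$ be the number of vertices deleted so far, counting $c_i$ but not the eliminated ones. By Lemma~\ref{degree} and Corollary~\ref{bounds}(a),
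\[
r(G\setminus c_i)\leq r(L)+(n-e-|V(L)|)\leq n-e-\omega(L)+1.
\]
It is therefore enough to reach a stage with $e+\omega(L)\geq 5m+1$. We never process a vertex of the clique $B$, which has $4m+2$ elements. So we may assume that $e\leq m-2$ at all times.

Process $c_{i-1},\ldots,c_1,c_{i+1},\ldots,c_m$ in this order, and stop at the first vertex $c_l$ that is eliminated. Such a vertex exists because $e\leq m-2$. One of $c_{l-1},c_{l+1}$ has been deleted. By symmetry we may assume that $l<m$ and that $c_{l+1}$ has been deleted. Next process $s_{j,l}$ for every $j$. Let $g$ be the number of these that are eliminated, so that $e\geq 2m-g$ and hence $g\geq m$. The current graph has a clique $M$ consisting of $a$, the surviving vertices among $c_1,\ldots,c_m$, the $2g$ vertices $s_{j,l\pm1}$ for which $s_{j,l}$ was eliminated, and also $w$ if $l\geq 2$.

Finally, process the surviving vertices $c_t$ with $|t-l|\geq 2$. As soon as one of them is eliminated, we obtain a clique containing $a$, the $2g$ vertices just named and the $2m$ vertices $s_{j,t}$. Then
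\[
e+\omega(L)\geq(2m-g)+(1+2g+2m)\geq 5m+1.
\]
If none is eliminated, then every $c_t$ with $t\neq l-1,l$ has been deleted. Now $e\leq m-2$ forces that $l\geq 2$, that $c_{l-1}$ survives, that $g=2m$, and that $e=m-2$. So $4m+3$ vertices of $M$ remain, and again $e+\omega(L)\geq 5m+1$. This proves (\ref{critical}).

Now let $F$ and $H$ be as in Theorem~\ref{finite}. Since $r(H)\geq n-k$, the graph $H$ contains every $c_i$ and omits at most $k$ vertices of $G$. For $1\leq i\leq m$, the vertex $s_{j,i}$ has degree $3$ in $H$, unless it or one of its two neighbors on $Q_j$ is omitted. Thus $H$ has at least $2m^2-3k$ vertices of degree $3$. Stretching does not change the number of such vertices, so $|V(F)|\geq 2m^2-3k\geq 2m^2-15m$.
\end{proof}

\end{document}
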